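\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}[1]{\left\|{#1}\right\|}
\newcommand{\ndot}{\left\|\cdot\right\|}
\newcommand{\set}[2]{\left\{{#1}\;:\;{#2}\right\}}
\DeclareMathOperator{\aspan}{span}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Smooth and polyhedral approximation by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bible and Smith that every equivalent norm on $c_0(\Gamma)$ can be approximated by $C^\infty$ smooth norms and by polyhedral norms. The proof also gives their general result on norms having a summable boundary. Both approximations come directly from one family of functionals, obtained by rounding coordinates to multiples of $1/n$.
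\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\ndot)$ be a real Banach space. The norm $\ndot$ can be \emph{approximated} by norms of a given kind if, for each $\ep>0$, some norm $p$ of that kind satisfies
\[
\n{x} \leq p(x) \leq (1+\ep)\n{x}, \qquad x\in X.
\]
(To approximate from below, divide $p$ by $1+\ep$.) Two kinds of norm concern us.

\begin{defn}
A norm is \emph{$C^\infty$ smooth} if it is infinitely Fr\'echet differentiable away from the origin. It is \emph{polyhedral} if its closed unit ball meets each finite-dimensional subspace in a polytope.
\end{defn}

If a separable space has one equivalent norm of either kind, then all its equivalent norms can be approximated by norms of that kind; see \cite[Theorem 2.10]{ht:14} and \cite[Theorem 1.1]{dfh:98}. The basic non-separable test case is $c_0(\Gamma)$, the completion in the supremum norm of the finitely supported real functions on a set $\Gamma$. Fabian, H\'ajek and Zizler \cite{fhz:97} obtained smooth approximation of the lattice norms on this space, and Bible and Smith settled the general case.

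\begin{thm}[{\cite[Theorem 1.7]{bs:16}}]\label{c0}
For every set $\Gamma$, each equivalent norm on $c_0(\Gamma)$ can be approximated by $C^\infty$ smooth norms and by polyhedral norms.
\end{thm}

They deduce this from a more general result \cite[Theorem 2.5]{bs:16}, which is phrased in terms of boundaries.

\begin{defn}
A \emph{boundary} of $\ndot$ is a subset $B$ of the dual unit ball $B_{X^*}$ such that every non-zero $x\in X$ satisfies $f(x)=\n{x}$ for some $f\in B$.
\end{defn}

The proof in \cite{bs:16} has two stages. The first produces an intermediate norm with a boundary of finitely supported functionals. It uses an infinite convex decomposition of each summable functional, the theorems of Rainwater and Milman, and the Fr\'echet--Urysohn property of Corson compacta. The second stage applies two substantial renorming theorems to the intermediate norm: \cite[Theorem 2.1]{b:14} for smoothness and \cite[Theorem 7]{fpst:14} for polyhedrality. The only other proof we know is that of Smith and Troyanski \cite{st:18}, which covers a wider class of spaces. It works with nets instead of extreme points and sequences, but retains the convex decomposition and both renorming theorems.

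Here we prove Theorem \ref{c0} and the general result (Theorem \ref{main} below) in one stage, using none of these tools. We round the coordinates of a functional that norms $x$ to multiples of $1/n$, without decreasing its value at $x$. The rounded functionals are graded by $n$ plus the size of the support, and an accumulation point of one grade always lies in a lower grade. This yields a locally finite system of linear inequalities, from which both norms are read off. Beyond elementary analysis, we use only the Hahn--Banach, Banach--Alaoglu and implicit function theorems.

Several ideas are borrowed. From \cite{bs:16} comes the idea of trading the tail of a functional for a finitely supported one with small coordinates of equal modulus. The use of weights tending to $1$ goes back to Fonf (see \cite[Lemma 3 and Proposition 9]{fpst:14}), and weights that jump at accumulation points appear in \cite{hh:07,fpst:14}. Functionals are sorted by the size of their supports in \cite[Example 6]{fpst:14}. Smoothing by a locally finite sum of convex functions is Kuiper's method (see \cite{bf:66}), as developed in \cite{h:95,hh:07,b:14}; one family of slices serves for both kinds of norm in \cite{dhr:22}. Our contribution is the rounding and the resulting grading, which make the intermediate norm and the general renorming theorems unnecessary. We do not treat the further spaces of \cite{st:18}, or the independent result on weakly compactly generated spaces in \cite[Section 3]{bs:16}.

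\section{Approximation of norms}

Throughout this section, $(e_\gamma,e^*_\gamma)_{\gamma\in\Gamma}\subseteq X\times X^*$ is a biorthogonal system such that $\aspan(e_\gamma)_{\gamma\in\Gamma}$ is dense in $X$ and $L=\sup_\gamma\|e^*_\gamma\|$ is finite. In \cite[Theorem 2.5]{bs:16}, the system is required in addition to be a strong Markushevich basis with $\n{e_\gamma}=1$. We shall not need this.

\begin{defn}
The \emph{coordinates} of $x\in X$ and $f\in X^*$ are the numbers $x(\gamma)=e^*_\gamma(x)$ and $f(\gamma)=f(e_\gamma)$. We write
\[
\supp f=\set{\gamma\in\Gamma}{f(\gamma)\neq0},\qquad
\n{f}_1=\sum_{\gamma}|f(\gamma)|,\qquad
\n{f}_\infty=\sup_\gamma|f(\gamma)|,
\]
and call $f$ \emph{summable} if $\n{f}_1<\infty$. A boundary is \emph{summable} if all its elements are.
\end{defn}

By our two assumptions, a functional is determined by its coordinates, and the coordinates of each $x\in X$ form an element of $c_0(\Gamma)$. If $f$ is summable, then $\sum_\gamma f(\gamma)e^*_\gamma$ converges absolutely and has the same coordinates as $f$. Hence
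\begin{equation}\label{pairing}
f(x)=\sum_\gamma f(\gamma)x(\gamma)\qquad\text{and}\qquad \n{f}\leq L\n{f}_1 .
\end{equation}

We begin with the rounding. Every coordinate of $f$ is rounded towards zero, and the mass removed is put back, in portions of size $1/n$, where $|x(\gamma)|$ is largest. That this cannot decrease the value at $x$ is an instance of the classical `bathtub principle'.

\begin{lem}\label{round}
Let $x\in X$ and let $f\in X^*$ be summable. Then there are finitely supported $g_n\in X^*$, $n\in\N$, such that the coordinates of $g_n$ lie in $\frac1n\Z$, and
\[
g_n(x)\geq f(x),\qquad \n{g_n-f}_\infty\leq \frac2n,\qquad \n{g_n-f}_1\to0 .
\]
\end{lem}

\begin{proof}
Fix $n$. Rounding each $f(\gamma)$ towards zero to a multiple of $1/n$ gives a finitely supported functional $u$. The remainder $r=f-u$ satisfies $|r(\gamma)|\leq\min\{|f(\gamma)|,1/n\}$. Put $m=\lceil n\n{r}_1\rceil$, and note that $m\leq|\Gamma|$.

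Choose a set $A\subseteq\Gamma$ of $m$ indices at which $|x(\gamma)|$ is largest. Thus, for some $t\geq0$, we have $|x(\gamma)|\geq t$ on $A$ and $|x(\gamma)|\leq t$ off $A$. Take signs $\sigma_\gamma=\pm1$ with $\sigma_\gamma x(\gamma)=|x(\gamma)|$, and set
\[
v=\frac1n\sum_{\gamma\in A}\sigma_\gamma e^*_\gamma,\qquad g_n=u+v.
\]
Then $g_n-f=v-r$ and $\n{r}_1\leq\n{v}_1\leq\n{r}_1+1/n$. The number $|v(\gamma)|-|r(\gamma)|$ is non-negative on $A$ and non-positive off $A$, so by \eqref{pairing},
\[
g_n(x)-f(x)\;\geq\;\sum_\gamma\bigl(|v(\gamma)|-|r(\gamma)|\bigr)|x(\gamma)|
\;\geq\; t\bigl(\n{v}_1-\n{r}_1\bigr)\;\geq\;0 .
\]
Finally, $\n{v-r}_\infty\leq2/n$ and
\[
\n{v-r}_1\;\leq\;\frac1n+2\sum_\gamma\min\{|f(\gamma)|,1/n\},
\]
which tends to $0$ by dominated convergence.
\end{proof}

Next we grade the rounded functionals. By a \emph{$w^*$-accumulation point} of a set, we mean a functional whose every $w^*$-neighbourhood contains infinitely many of its elements.

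\begin{lem}\label{grade}
Suppose that $\ndot$ has a summable boundary, and let $\delta>0$. Then there are symmetric sets $E_k\subseteq(1+\delta)B_{X^*}$, $k\in\N$, of finitely supported functionals, such that
\begin{enumerate}
\item[(a)] for each $x\neq0$, some $g\in\bigcup_kE_k$ satisfies $g(x)\geq\n{x}$;
\item[(b)] if $g_j\in E_{k_j}$ and $k_j\to\infty$, then $\limsup_j g_j(x)\leq\n{x}$ for all $x\in X$;
\item[(c)] every $w^*$-accumulation point of $E_k$ belongs to $E_l$ for some $l<k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D_n$ be the set of $g\in(1+\delta)B_{X^*}$ that have all coordinates in $\frac1n\Z$ and belong to
\[
B_{X^*}+\set{h\in X^*}{\n{h}_\infty\leq2/n}.
\]
This sum of a $w^*$-compact set and a $w^*$-closed set is $w^*$-closed, and hence so is $D_n$. Define the symmetric sets
\[
E_k=\bigcup_{\sqrt k\leq n\leq k}\set{g\in D_n}{n+|\supp g|=k}.
\]

(a) Take a summable $f\in B_{X^*}$ with $f(x)=\n{x}$, and let $(g_n)$ be given by Lemma \ref{round}. Then $\n{g_n-f}\to0$ by \eqref{pairing}, and $|\supp g_n|\leq n\n{g_n}_1=O(n)$. So for large $n$ we have $g_n\in D_n$ and $k:=n+|\supp g_n|\leq n^2$. Thus $g_n\in E_k$, and $g_n(x)\geq\n{x}$.

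(b) Choose $f_j\in B_{X^*}$ with $\n{g_j-f_j}_\infty\leq2/\sqrt{k_j}$. The sequence $(g_j-f_j)$ is bounded and tends to $0$ at each $e_\gamma$, so it tends to $0$ at $x$. As $f_j(x)\leq\n{x}$, (b) follows.

(c) A $w^*$-accumulation point $g$ of $E_k$ is also one of $H=\set{h\in D_n}{|\supp h|=k-n}$, for some $n$ with $\sqrt k\leq n\leq k$. In particular, $g\in D_n$. Suppose that $\supp g$ contains a set $A$ of size $k-n$. Any $h\in H$ satisfying $|h(\gamma)-g(\gamma)|<1/n$ for all $\gamma\in A$ agrees with $g$ on $A$, and therefore vanishes off $A$. So some $w^*$-neighbourhood of $g$ contains at most one element of $H$, a contradiction. Hence $l:=n+|\supp g|<k\leq n^2$, and $g\in E_l$.
\end{proof}

We are ready for the general result, which contains \cite[Theorem 2.5]{bs:16}.

\begin{thm}\label{main}
Let $X$ have a biorthogonal system as above, and suppose that $\ndot$ has a summable boundary. For each $\ep>0$, there are a polyhedral norm $p$ and a $C^\infty$ smooth norm $q$ such that
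\[
\n{x}\leq p(x)\leq q(x)\leq(1+\ep)\n{x},\qquad x\in X.
\]
Moreover, $p$ has a boundary whose elements are all finitely supported.
\end{thm}

\begin{proof}
Apply Lemma \ref{grade} with $(1+\delta)^2=1+\ep$, and let $I=\set{(k,g)}{k\in\N,\ g\in E_k}$. Fix numbers
\[
(1+\delta)^{-1}<a_1<b_1<a_2<b_2<\cdots
\]
converging to $1$, and define
\[
p(x)=\sup_{(k,g)\in I}\frac{g(x)}{b_k}.
\]
By (a) and the fact that $b_k<1$, we have $\n{x}<p(x)\leq(1+\ep)\n{x}$ for $x\neq0$. Since the $E_k$ are symmetric, $p$ is a norm.

We claim that whenever $p(x)\leq1$, there are a norm-open set $U\ni x$ and a finite set $F\subseteq I$ such that
\begin{equation}\label{local}
g(y)\leq a_k\qquad\text{for all }y\in U\text{ and }(k,g)\in I\setminus F.
\end{equation}
Otherwise, there are points $y_j\to x$ and distinct pairs $(k_j,g_j)\in I$ with $g_j(y_j)>a_{k_j}$. The $g_j$ are bounded, so $g_j(x)-g_j(y_j)\to0$. After passing to a subsequence, either $k_j\to\infty$ or $k_j=k$ is constant. In the first case, (b) gives
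\[
1\leq\limsup_j g_j(x)\leq\n{x}<1.
\]
In the second, the $g_j$ are distinct elements of $E_k$. They have a $w^*$-cluster point $g$, which by (c) lies in $E_l$ for some $l<k$. Then
\[
a_k\leq g(x)\leq b_l\,p(x)<a_k.
\]
Both cases are impossible, and the claim follows.

Now we show that $p$ is polyhedral. Let $U$ and $F$ be as in \eqref{local}, and let $y\in U$ satisfy $p(y)=1$. Since $sy\in U$ for some $s>1$, we have $g(y)/b_k\leq1/s$ whenever $(k,g)\notin F$. Thus the supremum defining $p(y)$ is attained on $F$. In particular, the finitely supported functionals $g/b_k$, $(k,g)\in I$, form a boundary of $p$. If $Y\subseteq X$ is a finite-dimensional subspace, then finitely many of the sets $U$ cover the unit sphere of $(Y,p)$. So on $Y$ the norm $p$ is the maximum of finitely many linear functionals, and the unit ball of $(Y,p)$ is a polytope.

To construct $q$, take convex $C^\infty$ functions $\varphi_k:\R\to[0,\infty)$ that vanish on $(-\infty,a_k]$ and exceed $1$ on $[b_k,\infty)$. (Integrate twice a suitable non-negative bump function supported in $[a_k,b_k]$.) The function $\Phi:X\to[0,\infty]$ given by
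\[
\Phi(x)=\sum_{(k,g)\in I}\varphi_k(g(x))
\]
is even, convex and lower semicontinuous. It vanishes when $\n{x}\leq(1+\ep)^{-1}$ and exceeds $1$ when $p(x)>1$. Hence $C=\set{x\in X}{\Phi(x)\leq1}$ is the closed unit ball of a norm $q$ satisfying $p\leq q\leq(1+\ep)\ndot$.

Let $q(x)=1$. By \eqref{local}, near $x$ the function $\Phi$ is a finite sum of $C^\infty$ functions. As $x$ is in $C$ but not in its interior, $\Phi(x)=1$. This holds at every point of the unit sphere of $q$, so the continuous function $s=q(y)$ solves the equation
\[
\Phi(y/s)=1
\]
for all $y\neq0$. The left-hand side is $C^\infty$ near $(y,s)=(x,1)$. By convexity, its derivative in $s$ at that point is
\[
-\Phi'(x)(x)\leq\Phi(0)-\Phi(x)=-1.
\]
By the implicit function theorem, $q$ is $C^\infty$ near $x$, and by homogeneity it is $C^\infty$ on $X\setminus\{0\}$.
\end{proof}

It remains to specialise to $c_0(\Gamma)$.

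\begin{proof}[Proof of Theorem \ref{c0}]
For any equivalent norm on $c_0(\Gamma)$, the unit vectors and coordinate functionals satisfy the standing assumptions of this section. The dual unit ball is a boundary by the Hahn--Banach theorem, and it is summable because $c_0(\Gamma)^*=\ell_1(\Gamma)$. Now apply Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{b:14} V.~Bible, \emph{Using boundaries to find smooth norms}, Studia Math. \textbf{224} (2014), 169--181; arXiv:1311.1408.

\bibitem{bs:16} V.~Bible and R.~J.~Smith, \emph{Smooth and polyhedral approximation in Banach spaces}, J. Math. Anal. Appl. \textbf{435} (2016), 1262--1272. Theorem numbers refer to arXiv:1509.00369.

\bibitem{bf:66} R.~Bonic and J.~Frampton, \emph{Smooth functions on Banach manifolds}, J. Math. Mech. \textbf{15} (1966), 877--898.

\bibitem{dhr:22} S.~Dantas, P.~H\'ajek and T.~Russo, \emph{Smooth and polyhedral norms via fundamental biorthogonal systems}, arXiv:2201.03379.

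\bibitem{dfh:98} R.~Deville, V.~P.~Fonf and P.~H\'ajek, \emph{Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces}, Israel J. Math. \textbf{105} (1998), 139--154.

\bibitem{fhz:97} M.~Fabian, P.~H\'ajek and V.~Zizler, \emph{A note on lattice renormings}, Comment. Math. Univ. Carolin. \textbf{38} (1997), 263--272.

\bibitem{fpst:14} V.~P.~Fonf, A.~J.~Pallar\'es, R.~J.~Smith and S.~Troyanski, \emph{Polyhedrality in pieces}, J. Funct. Anal. \textbf{266} (2014), 247--264; arXiv:1302.0160.

\bibitem{h:95} P.~H\'ajek, \emph{Smooth norms that depend locally on finitely many coordinates}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3817--3821.

\bibitem{hh:07} P.~H\'ajek and R.~Haydon, \emph{Smooth norms and approximation in Banach spaces of the type $C(K)$}, Q. J. Math. \textbf{58} (2007), 221--228; arXiv:math/0610421.

\bibitem{ht:14} P.~H\'ajek and J.~Talponen, \emph{Smooth approximations of norms in separable Banach spaces}, Q. J. Math. \textbf{65} (2014), 957--969; arXiv:1105.6046.

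\bibitem{st:18} R.~J.~Smith and S.~Troyanski, \emph{Approximation of norms on Banach spaces}, arXiv:1804.05660.

\end{thebibliography}

\end{document}
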